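# Exact Self-Localization Threshold of the Rotating Polaron

Claude

*Autonomous unpublished manuscript*

**Abstract.** A restricted mean-field calculation has predicted that a rotor moving through a phonon bath self-localizes at a coupling $\alpha\approx2.4\sqrt B$, where $B$ is the rotational constant, and that its translational wavefunction stays spherical. We treat the full quantum Hamiltonian of this model and prove that it has a sharp transition in the limit of a large angular momentum cutoff $J$. The critical coupling $\alpha_c$ is the optimal constant of a four-dimensional inequality and satisfies $1.607<\alpha_c/\sqrt B<1.662$. Below $\alpha_c$ the ground-state energy is $-(\alpha/\sqrt B)\ln J+O(1)$ and the phonon number stays bounded. Above $\alpha_c$ both are of order $J^2$, and the unrestricted Pekar energy is asymptotically exact. The localized state is not spherical: to leading order, the momentum of the impurity is perpendicular to its axis.

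## I. Introduction

The idea that a particle can trap itself in the deformation it creates in a medium goes back to Landau and Pekar [1]. For the Fröhlich polaron, Pekar's product state gives the exact leading energy at strong coupling [2]. There is nevertheless no localization transition at finite coupling, and the transitions found variationally are artifacts of the trial states [3,4].

The same question arises for impurities that rotate. For the angulon, a fixed rotor dressed by bosons [5], a transition was found at the Pekar level [6], and more flexible variational states have been developed since [7]. Yakaboylu, Midya, Deuchert, Leopold and Lemeshko [8] added translational motion and introduced the rotating polaron. For $B=1$, and with Pekar states of a restricted form, they found that the orientation localizes at $\alpha\approx2.4$ and that the spatial extent of the impurity then shrinks. Their translational wavefunction remained spherical. To our knowledge, it has not been determined whether this transition belongs to the Hamiltonian or only to the ansatz.

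Here we answer this question for the strong-coupling model of Ref. [8], in the limit of a large cutoff. The transition survives quantum fluctuations, but it occurs at a coupling about one third lower, and the localized state has a different shape. Both changes come from one observation: the coupling of Ref. [8] is, up to a mild correction, a contact interaction along a half-line attached to the impurity.

Such an interaction scales like the kinetic energy, as a point contact does in two dimensions [9]. The closest rigorous results concern that planar case. There the Gagliardo–Nirenberg constant controls exponential moments of Brownian self-intersections [10] and the spectrum of the white-noise Schrödinger operator [11]. In our problem, translation and rotation enter jointly, and a different constant appears.

Section II defines the model, states the results and bounds the critical coupling. Section III treats all couplings below the threshold. Section IV treats the strong-coupling regime and the structure of the localized state, and Sec. V concludes. Two technical estimates are proved in the appendices.

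## II. The Hamiltonian

We set $\hbar$, the impurity mass and the phonon frequency to one. The impurity has position $\boldsymbol\rho$ and orientation $\boldsymbol\Omega\in S^2$. The default coupling of Ref. [8] is $U_\lambda=V_F\sqrt{2k^2/\pi}/\sqrt{2\lambda+1}$ with $V_F^2=2\sqrt2\pi\alpha/k^2$. By the addition theorem for spherical harmonics, the Hamiltonian is

$$
H=T+N+\sqrt\alpha\sum_{\mathbf k}\big(v_{\mathbf k}b^\dagger_{\mathbf k}+\text{H.c.}\big),\qquad T=\tfrac12\mathbf P^2+B\mathbf L^2, \tag{1}
$$

$$
v_{\mathbf k}=\frac{(2\sqrt2\pi)^{1/2}}{k}\,g(\hat{\mathbf k}\cdot\boldsymbol\Omega)\,e^{-i\mathbf k\cdot\boldsymbol\rho},\qquad g(t)=\sum_{\lambda\ge0}(-i)^\lambda\sqrt{2\lambda+1}\,P_\lambda(t). \tag{2}
$$

Here $N$ is the phonon number and $\sum_{\mathbf k}=\int d^3k/(2\pi)^3$.

As in the calculations of Ref. [8], we keep rotor states with $j\le J$. We impose no other restriction. Only $\lambda\le2J$ then contributes, so the interaction is infinitesimally form bounded by $T+N$, as in the Fröhlich model [12]. We write $E_J(\alpha)$ for the infimum of $\langle H\rangle$ over all such states.

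For an impurity wavefunction $\psi$, let

$$
T[\psi]=\langle\psi|T|\psi\rangle,\qquad T_\perp[\psi]=T[\psi]-\tfrac12\|\boldsymbol\Omega\cdot\nabla_\rho\psi\|^2,\qquad \|\psi\|_1^2=T[\psi]+\|\psi\|^2 .
$$

Constants $C$ may depend on $\alpha$ and $B$, but never on $J$.

### A. The half-line form of the coupling

Let $\sigma[n]$ be the function on $\mathbb R^3$ with Fourier transform $\int d^3\rho\,d\Omega\;n\,v_{\mathbf k}$. It is real for real $n$, since $v_{-\mathbf k}=\bar v_{\mathbf k}$. The Pekar functional is $T[\psi]-\alpha W[\psi]$, where $W[\psi]=\|\sigma[|\psi|^2]\|^2$.

The plane-wave expansion, with a convergence factor understood, gives

$$
\int_0^\infty ds\,e^{-is\mathbf k\cdot\boldsymbol\Omega}=\frac{\sqrt\pi}{k}\sum_\lambda d_\lambda(-i)^\lambda\sqrt{2\lambda+1}\,P_\lambda(\hat{\mathbf k}\cdot\boldsymbol\Omega).
$$

The coefficients come from integrating the spherical Bessel functions:

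$$
d_\lambda=\frac{\sqrt{2\lambda+1}}{2}\,\frac{\Gamma(\frac{\lambda+1}2)}{\Gamma(\frac\lambda2+1)}=1+O(\lambda^{-2}).
$$

Comparison with Eq. (2) yields

$$
\sigma[n]=2^{3/4}Xn+r[n],\qquad Xn(\mathbf y)=\int d\Omega\int_0^\infty ds\;n(\mathbf y-s\boldsymbol\Omega,\boldsymbol\Omega). \tag{3}
$$

The remainder $r$ is defined like $\sigma$, with the $\lambda$th term of $g$ multiplied by $1-d_\lambda$. That series converges absolutely, so $r$ has a bounded angular form factor. The singular part of the interaction therefore lives on the half-line $\boldsymbol\rho+s\boldsymbol\Omega$, $s>0$.

### B. The planar limit

A well-aligned impurity is described by a transverse position $\mathbf x\in\mathbb R^2$ and a tilt $\boldsymbol\theta\in\mathbb R^2$. Its half-line crosses the plane at height $s$ at the point $\mathbf x+s\boldsymbol\theta$. For $u\in H^1(\mathbb R^4)$ we therefore define

$$
p_s(\mathbf y)=\int d^2\theta\,|u(\mathbf y-s\boldsymbol\theta,\boldsymbol\theta)|^2,
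$$

$$
W_0[u]=2\sqrt2\int_0^\infty\|p_s\|^2\,ds,\qquad T_0[u]=\tfrac12\|\nabla_xu\|^2+B\|\nabla_\theta u\|^2. \tag{4}
$$

By Minkowski's inequality, $W_0^{1/4}$ is a norm. Let $\mathcal B_\kappa$ consist of the functions whose Fourier transform in $\boldsymbol\theta$ is supported in $|\mathbf q|\le\kappa$. We set

$$
\frac1{\alpha_c}=\sup_{\|u\|=1}\frac{W_0[u]}{T_0[u]},\qquad e(\alpha)=\sup_{u\in\mathcal B_1,\ \|u\|=1}\big\{\alpha W_0[u]-T_0[u]\big\}. \tag{5}
$$

Both functionals scale as an inverse length squared under a common dilation of $\mathbf x$ and $\boldsymbol\theta$. The supremum over $\mathcal B_\kappa$ is thus $\kappa^2e(\alpha)$. Band-limited functions are dense in $H^1$, so

$$
e(\alpha)=0\ \text{ for }\alpha\le\alpha_c,\qquad e(\alpha)>0\ \text{ for }\alpha>\alpha_c .
$$

Equation (11) below shows that $e(\alpha)$ is finite.

We can now state our results. Expectation values refer to any sequence of normalized states with $\langle H\rangle\le E_J+1$, and limits are taken as $J\to\infty$.

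**(i) The threshold.** The ratio $\alpha_c/\sqrt B$ is a pure number, and

$$
1.607<\alpha_c/\sqrt B<1.662. \tag{6}
$$

**(ii) Below the threshold.** For every $0<\alpha<\alpha_c$,

$$
E_J(\alpha)=-\frac{\alpha}{\sqrt B}\ln J+O(1). \tag{7}
$$

The phonon number $\langle N\rangle$ is bounded. Both $\langle\mathbf P^2\rangle/2$ and $B\langle\mathbf L^2\rangle$ are asymptotic to $\alpha\ln J/(2\sqrt B)$.

**(iii) Above the threshold.** For every $\alpha>0$,

$$
E_J(\alpha)/J^2\to-e(\alpha), \tag{8}
$$

and the minimum of the Pekar functional, divided by $J^2$, has the same limit. If $\alpha>\alpha_c$, then $\langle N\rangle$, $\langle\mathbf P^2\rangle$ and $\langle\mathbf L^2\rangle$ all lie between positive multiples of $J^2$, and

$$
\langle(\boldsymbol\Omega\cdot\mathbf P)^2\rangle\big/\langle\mathbf P^2\rangle\to0. \tag{9}
$$

### C. The critical coupling

Rescale $\mathbf x$ by $1/\sqrt2$ and $\boldsymbol\theta$ by $\sqrt B$. Then $T_0=\|\nabla u\|^2$ and $W_0=(4/\sqrt B)\int_0^\infty\|p_s\|^2ds$, which shows that $\alpha_c\propto\sqrt B$.

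We may take $u\ge0$ and $\|u\|=1$. Let $G$ be the $2\times2$ Gram matrix of $\nabla_xu$ and $\nabla_\theta u$. It is positive definite, and $\operatorname{tr}G=T_0$.

Put $\mathbf e_s=(1,s)$. The integral of a total $\theta$ derivative vanishes, so for any $\mathbf c\in\mathbb R^2$ with $\mathbf c\cdot\mathbf e_s=1$,

$$
\nabla p_s(\mathbf y)=\int d^2\theta\,\big[(c_1\nabla_x+c_2\nabla_\theta)u^2\big](\mathbf y-s\boldsymbol\theta,\boldsymbol\theta).
$$

The Cauchy–Schwarz inequality gives $\|\nabla\sqrt{p_s}\|^2\le\mathbf c\cdot G\mathbf c$. The minimum over $\mathbf c$ is $1/(\mathbf e_s\cdot G^{-1}\mathbf e_s)$. This step is the matrix form of the Fisher information inequality [13].

Next we use the sharp planar Gagliardo–Nirenberg inequality [14],

$$
\int f^4\le\frac2{\mathcal N}\int f^2\int|\nabla f|^2 ,
$$

where $\mathcal N=11.70\ldots$ is the squared norm of the positive radial solution of $\Delta Q-Q+Q^3=0$. With $f=\sqrt{p_s}$ we obtain

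$$
\|p_s\|^2\le\frac{2/\mathcal N}{\mathbf e_s\cdot G^{-1}\mathbf e_s}. \tag{10}
$$

The integral of $1/(\mathbf e_s\cdot G^{-1}\mathbf e_s)$ over all real $s$ is $\pi\sqrt{\det G}$. Hence

$$
W_0[u]\le C\|u\|^2\,\|\nabla_xu\|\,\|\nabla_\theta u\|. \tag{11}
$$

For the integral over $s>0$, write the eigenvalues of $G$ as $T_0\sin^2\chi\ge T_0\cos^2\chi$, and substitute $s=\tan\phi$. The new integrand is $\pi$-periodic in $\phi$. It decreases with the angular distance from the eigenvector of the larger eigenvalue. Its integral over an interval of length $\pi/2$ is therefore largest when the interval is centered on that direction, and

$$
\int_0^\infty\frac{ds}{\mathbf e_s\cdot G^{-1}\mathbf e_s}\le T_0\,\chi\sin2\chi\le\frac\mu2\,T_0,\qquad \mu=\max_{0<t<\pi}t\sin t=1.8197\ldots \tag{12}
$$

Equality holds for a suitable $G$. Equations (10) and (12) give $\alpha_c\ge\mathcal N\sqrt B/(4\mu)$.

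For an upper bound, take a matrix $G^0$ that saturates Eq. (12), and let

$$
u^2\propto\big(1+G^0_{11}\mathbf x^2+2G^0_{12}\,\mathbf x\cdot\boldsymbol\theta+G^0_{22}\boldsymbol\theta^2\big)^{-7}.
$$

If $G^0$ were the identity, the Gram matrix would be $35/8$ times the identity. Each planar marginal would be $(5/\pi)(1+y^2)^{-6}$, with squared norm $25/(11\pi)$. A linear change of variables therefore gives $G=(35/8)G^0$, and Eq. (10) becomes an equality with $2/\mathcal N$ replaced by $40/(77\pi)$. Altogether,

$$
\frac{\mathcal N}{4\mu}\le\frac{\alpha_c}{\sqrt B}\le\frac{77\pi}{80\mu},
$$

which proves Eq. (6).

The low threshold requires correlations between position and tilt. For a product $u_1(\mathbf x)u_2(\boldsymbol\theta)$ the matrix $G$ is diagonal, and the integral in Eq. (12) is at most $\pi T_0/4$. No such product has negative energy for $\alpha<\mathcal N\sqrt B/(2\pi)\approx1.862\sqrt B$.

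In Appendix A we transfer the planar bounds to the original problem. For every $\epsilon>0$,

$$
W[\psi]\le\|\psi\|^2\big\{(\alpha_c^{-1}+\epsilon)\,T[\psi]+C_\epsilon\|\psi\|^2\big\}, \tag{13}
$$

$$
W[\psi]\le C\|\psi\|^2\,\|\nabla_\rho\psi\|\,\big(\|\nabla_\Omega\psi\|+\|\psi\|\big), \tag{14}
$$

$$
\|\sigma[\bar uw]\|^2\le C\,\|u\|\,\|u\|_1\,\|w\|\,\|w\|_1. \tag{15}
$$

## III. The Weak-Coupling Regime

### A. The variational approach

Define

$$
D_\lambda=B\lambda(\lambda+1)+1,\qquad \Lambda_J=\sum_{\lambda\le J}D_\lambda^{-1/2}=B^{-1/2}\ln J+O(1).
$$

We first show that $E_J\le-\alpha\Lambda_J+C$ at every coupling. The trial state is a coherent cloud that follows the impurity [15], truncated to respect the cutoff.

Let $v^{(\lambda)}$ be the $\lambda$th term of Eq. (2), and put

$$
f_\lambda=-\frac{\sqrt\alpha\,v^{(\lambda)}}{k^2/2+D_\lambda},\qquad \partial=\big(\nabla_\rho/\sqrt2,\ \sqrt B\,\nabla_\Omega\big).
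$$

At fixed $(\boldsymbol\rho,\boldsymbol\Omega)$, the $f_\lambda$ are mutually orthogonal functions of $\mathbf k$. So are the $\partial f_\lambda$, after contraction of the vector index. From $\sum_{\mathbf k}|v^{(\lambda)}_{\mathbf k}|^2h(k)=(\sqrt2/\pi)\int_0^\infty h\,dk$ we find

$$
w_\lambda\equiv\|f_\lambda\|^2=\frac{\alpha}{2D_\lambda^{3/2}},\qquad \|\partial f_\lambda\|^2+w_\lambda=-\sqrt\alpha\,\langle v^{(\lambda)}|f_\lambda\rangle=\frac\alpha{\sqrt{D_\lambda}}.
$$

Consider the states

$$
\Psi_t=e^{-\sum_\lambda w_\lambda/2}\sum_{n\ge0}\frac1{n!}\sum_{\lambda_1+\dots+\lambda_n\le t}b^\dagger(f_{\lambda_1})\cdots b^\dagger(f_{\lambda_n})|0\rangle ,
$$

with $\Psi_t=0$ for $t<0$. The state $\Psi_J$ is a polynomial of degree at most $J$ in $\boldsymbol\Omega$, so it contains only $j\le J$.

The squared Fock norm $F(t)$ of $\Psi_t$ is the probability that $\sum_\lambda\lambda n_\lambda\le t$, for independent Poisson variables $n_\lambda$ with means $w_\lambda$. Since $\sum_\lambda\lambda w_\lambda<\infty$, Markov's inequality gives $1-F(t)\le C/(t+1)$. Also $F(J)\ge F(0)>0$.

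We have

$$
\partial\Psi_J=\sum_\lambda b^\dagger(\partial f_\lambda)\Psi_{J-\lambda},\qquad b(h)\Psi_t=\sum_\lambda\langle h|f_\lambda\rangle\Psi_{t-\lambda}.
$$

After normal ordering, the energy at fixed $(\boldsymbol\rho,\boldsymbol\Omega)$ is at most

$$
-\alpha\sum_{\lambda\le J}\frac{F(J-\lambda)}{\sqrt{D_\lambda}}+\Big(\sum_{\lambda,\lambda'}|\langle f_{\lambda'}|\partial f_\lambda\rangle|\Big)^2 .
$$

The overlaps vanish for $|\lambda-\lambda'|>1$ and are $O((\lambda+1)^{-2})$ otherwise, so the second term is bounded. Replacing $F$ by one in the first term costs at most

$$
C\sum_{\lambda\le J}\frac1{(\lambda+1)(J-\lambda+1)}\le C .
$$

Finally, multiply $\Psi_J$ by a fixed real envelope in $\boldsymbol\rho$ and normalize. The envelope adds a constant to the energy, and we obtain $E_J\le-\alpha\Lambda_J+C$.

### B. The lower bound

We show that, for a lower bound, the quantum field may be replaced by a classical deformation plus static zero-point noise.

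Let $\chi$ be a normalized smooth function supported in a unit cube. Averaging $\langle\chi\Psi|H|\chi\Psi\rangle$ over translates of $\chi$ gives $\langle\Psi|H|\Psi\rangle+C$. By translation invariance, we may thus confine the impurity to one cube at a fixed cost.

By density, we may further restrict it to a finite-dimensional space $\mathcal H$. This space is spanned by the Dirichlet eigenfunctions of $T$ with $j\le J$ and energy below an arbitrary bound. All estimates will be uniform in $\mathcal H$.

Only finitely many real field modes now couple to the impurity. Represent their coordinates $\varphi=b+b^\dagger$ by standard Gaussian variables. A normalized state defines the amplitude $f(\varphi)=\|\Psi(\varphi)\|$, and $\mathbb E|\nabla f|^2\le\langle N\rangle$.

We use two inequalities for the standard Gaussian measure $\gamma$:

- Gross's inequality [16] states that $\mathbb E[f^2\ln f^2]\le2\,\mathbb E|\nabla f|^2$ when $\mathbb Ef^2=1$.
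- Talagrand's inequality [17] states that the squared quadratic transport distance between $f^2\gamma$ and $\gamma$ is at most $2\,\mathbb E[f^2\ln f^2]$.

Together they show that the field distribution $f^2\gamma$ is the law of a sum $\xi+h$, where $\xi$ is standard Gaussian and $\mathbb E|h|^2\le4\langle N\rangle$. The variables $\xi$ and $h$ need not be independent. Consequently,

$$
\langle H\rangle\ge\mathbb E\min_\psi\Big\{T[\psi]+\tfrac14|h|^2+\sqrt\alpha\,(\xi+h)\cdot\sigma[|\psi|^2]\Big\},
$$

where $\psi$ runs over unit vectors of $\mathcal H$.

Define the Hermitian Gaussian matrix $V$ by $\langle u|V|w\rangle=\sqrt\alpha\,\xi\cdot\sigma[\bar uw]$. Completing the square in $h$ gives

$$
\langle H\rangle\ge\mathbb E\min_\psi\big\{T[\psi]-\alpha W[\psi]+\langle\psi|V|\psi\rangle\big\}. \tag{16}
$$

The use of Gaussian entropy bounds for field Hamiltonians goes back to Nelson and Federbush, and a related inequality for Gaussian suprema is due to Vitale [18].

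Equation (16) is useful because the deformation energy appears with exactly its Pekar coefficient. In Appendix B we prove that, for any noise strength $\alpha>0$ and any $0\le\beta<\alpha_c$,

$$
\mathbb E\min_\psi\big\{T[\psi]-\beta W[\psi]+\langle\psi|V|\psi\rangle\big\}\ge-\alpha\Lambda_J-C_{\alpha,\beta}. \tag{17}
$$

For $\alpha<\alpha_c$ we may set $\beta=\alpha$. This matches the upper bound and proves Eq. (7).

## IV. The Strong-Coupling Regime and Self-Localization

### A. The Pekar ansatz

Let $E_J^P$ be the infimum of $T-\alpha W$ over normalized $\psi$ with $j\le J$. The variational principle gives $E_J\le E_J^P$. We show that $E^P_J/J^2\to-e(\alpha)$.

Near a chosen axis we use the coordinates

$$
\boldsymbol\rho=(\mathbf x,z),\qquad \boldsymbol\Omega=(\boldsymbol\theta,1)/\langle\theta\rangle,\qquad \langle\theta\rangle=\sqrt{1+\theta^2}.
$$

Suppose $\psi$ is supported in this chart, and put $u_z=\langle\theta\rangle^{-1}\psi(\cdot,z,\cdot)$. Since $d\Omega=\langle\theta\rangle^{-3}d^2\theta$, Eq. (3) gives the exact formula

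$$
X|\psi|^2(\mathbf y,z')=\int_{z<z'}dz\;p_{z'-z}[u_z](\mathbf y). \tag{18}
$$

*Upper bound.* Take a normalized Schwartz function $u\in\mathcal B_{1-\delta}$ with $\delta>0$. Such functions suffice to approach the supremum $e(\alpha)$. Let $\chi$ be a smooth cutoff equal to one near $\boldsymbol\theta=0$, and let $\zeta$ be a real normalized bump function. Define

$$
\tilde\psi=J^2u(J\mathbf x,J\boldsymbol\theta)\,\chi(\boldsymbol\theta)\,J^{1/4}\zeta(J^{1/2}z).
$$

Then $\|\tilde\psi\|\to1$ and $T[\tilde\psi]/J^2\to T_0[u]$.

The integral (18) is a convolution in height with an approximate identity. The remainder in Eq. (3) has norm $O(J^{1/2})$, by Eq. (A1). Hence $W[\tilde\psi]/J^2\to W_0[u]$.

It remains to impose the cutoff. For every integer $m\ge1$,

$$
\|(\mathbf L^2/J^2)^m\tilde\psi\|\to\|\Delta_\theta^mu\|\le(1-\delta)^{2m}.
$$

The component of $\tilde\psi$ with $j>J$ therefore tends to zero in norm. Since $\|T\tilde\psi\|=O(J^2)$, its kinetic energy is $o(J^2)$. By Eq. (15), deleting it changes $W$ by $o(J^2)$. This proves $\limsup E_J^P/J^2\le-e(\alpha)$.

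*Lower bound.* We prove a stronger statement, in which the kinetic energy along the axis is omitted. For fixed $A$, uniformly over normalized $\psi$ with $j\le J$ and $T[\psi]\le AJ^2$,

$$
\alpha W[\psi]\le T_\perp[\psi]+e(\alpha)J^2+o(J^2). \tag{19}
$$

The restriction on $T$ is harmless. By Eq. (14), $W\le CJ\sqrt T$, so it holds for a suitable $A$ whenever $T\le4\alpha W$.

Choose smooth functions $\chi_i$ on the sphere with $\sum_i\chi_i^2=1$, each supported in a cap of radius $\epsilon$. Use the above coordinates around the center of each cap, and set

$$
u_\nu=\langle\theta\rangle^{-1}\chi_i\psi(\cdot,z,\cdot),\qquad \nu=(i,z),\qquad \int d\nu=\sum_i\int dz .
$$

Minkowski's inequality applied to Eq. (18) gives

$$
2^{3/4}\,\|X|\psi|^2\|\le\int d\nu\;W_0[u_\nu]^{1/2}. \tag{20}
$$

On each cap, the metric is flat and $\boldsymbol\Omega$ is parallel to the $z$ axis up to errors $O(\epsilon)$. The usual localization formula for gradients then yields

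$$
\int d\nu\,\|u_\nu\|^2\le(1+C\epsilon)\|\psi\|^2,\qquad \int d\nu\,T_0[u_\nu]\le T_\perp[\psi]+C\epsilon\,T[\psi]+C_\epsilon\|\psi\|^2. \tag{21}
$$

Equations (20) and (21) hold for every $\psi\in H^1$.

Now we use the cutoff, which implies $\|\nabla_\Omega^l\psi\|\le C_lJ^l$ for all $l$. In $\Delta_\theta^mu_\nu$, the terms with $2m$ derivatives on $\psi$ carry the factor $\chi_i$. Their coefficients differ from those of $(-\mathbf L^2)^m$ by at most $C_m\epsilon$. All other terms have fewer derivatives on $\psi$. Thus

$$
\int d\nu\,\|\Delta_\theta^mu_\nu\|^2\le(1+C_m\epsilon)J^{4m}+C_{m,\epsilon}J^{4m-1}.
$$

Fix $0<\delta<1$. Choose $m$ with $3(1+\delta)^{-4m}\le\delta^4$, and then $\epsilon\le\delta$ with $C_m\epsilon\le1$. Split $u_\nu=u'_\nu+u''_\nu$, where $u'_\nu$ is the orthogonal projection onto $\mathcal B_{(1+\delta)J}$. For large $J$ we obtain $\int d\nu\,\|u''_\nu\|^2\le\delta^4$.

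The expression $a[u]=(\int d\nu\,W_0[u_\nu]^{1/2})^{1/2}$ is a norm. Equations (5) and (21) give $a[u']\le CJ^{1/2}$ and $a[u'']\le C\delta J^{1/2}$. Therefore $a[u]^4\le a[u']^4+C\delta J^2$.

By the Cauchy–Schwarz inequality and the definition of $e(\alpha)$,

$$
\alpha\,a[u']^4\le\int d\nu\,\|u'_\nu\|^2\int d\nu\,\Big\{T_0[u'_\nu]+(1+\delta)^2J^2e(\alpha)\|u'_\nu\|^2\Big\}.
$$

Insert Eq. (21) and use $T_0[u'_\nu]\le T_0[u_\nu]$. The remainder $r$ changes $W$ by only $O(J^{3/2})$. Letting $J\to\infty$ and then $\delta\to0$ proves Eq. (19), and with it the limit of $E_J^P/J^2$.

This also explains the larger threshold of Ref. [8]. For a spherical Gaussian times an angular wavefunction, the optimized energy found there is

$$
B\langle\mathbf L^2\rangle-\frac{\alpha^2}{3\pi}\Big\langle\frac1{|\boldsymbol\Omega-\boldsymbol\Omega'|}\Big\rangle^2 ,
$$

where both orientations are drawn from the angular density. For a narrow density proportional to $e^{-b\theta^2}$, this is $b(B-\alpha^2/6)$ to leading order. It changes sign at $\alpha=\sqrt{6B}\approx2.45\sqrt B$, close to the reported value. That ansatz pays for confinement along the axis and omits the correlation between position and tilt.

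### B. Self-localization

We now pass to the quantum problem. It is convenient to treat at once the two Hamiltonians

$$
H_\tau=H-\tfrac\tau2(\boldsymbol\Omega\cdot\mathbf P)^2,\qquad\tau\in\{0,\tfrac12\}.
$$

Their kinetic forms satisfy $T_\tau\ge T_\perp$ and $T_\tau\ge T/2$. The derivation of Eq. (16) applies with $T_\tau$ in place of $T$. For $0<\eta<1/4$, split the functional there as

$$
\big\{T_\tau-\eta T-\alpha W\big\}+\eta\big\{T+\langle V\rangle/\eta\big\}.
$$

Equation (17), with $\beta=0$ and noise strength $\alpha/\eta^2$, bounds the expected minimum of the second part below by $-C_\eta\ln J$.

If the first part is negative, then $T\le4\alpha W$, so $T\le AJ^2$ with $A$ independent of $\eta$. Equation (19) bounds this part below by $-[e(\alpha)+\eta A+o(1)]J^2$. Letting $J\to\infty$ and then $\eta\to0$, we find

$$
H_\tau\ge-e(\alpha)J^2-o(J^2). \tag{22}
$$

For $\tau=0$, this and $E_J\le E_J^P$ prove Eq. (8). For $\tau=1/2$, it shows that every state with $\langle H\rangle\le E_J+1$ satisfies

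$$
\tfrac14\langle(\boldsymbol\Omega\cdot\mathbf P)^2\rangle=\langle H\rangle-\langle H_{1/2}\rangle=o(J^2). \tag{23}
$$

The other observables follow by scaling. For $t>-1$, a dilation of space maps each perturbed Hamiltonian below to a multiple of Eq. (1) with new parameters.

| Hamiltonian | Overall factor | New $\alpha$ | New $B$ |
|---|---|---|---|
| $H+t\mathbf P^2/2$ | $1$ | $\alpha(1+t)^{-1/2}$ | $B$ |
| $H+tB\mathbf L^2$ | $1$ | $\alpha$ | $B(1+t)$ |
| $H+tN$ | $1+t$ | $\alpha(1+t)^{-3/2}$ | $B/(1+t)$ |

For each of the three observables $O$, the variational principle gives

$$
t\langle O\rangle\ge\inf\operatorname{spec}(H+tO)-E_J-1. \tag{24}
$$

Suppose first that $\alpha<\alpha_c$. For small $|t|$, Eq. (7) applies to all three rows.

- In the last row the coefficient of $\ln J$ is unchanged. A small negative $t$ therefore gives $\langle N\rangle\le C$.
- In the first two rows the coefficient is multiplied by $(1+t)^{-1/2}$. Dividing Eq. (24) by $\ln J$, taking $J\to\infty$, and then letting $t\to0$ from both sides gives the kinetic energies in statement (ii).

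Now suppose that $\alpha>\alpha_c$. Choose $t$ large enough to bring the perturbed Hamiltonian below its own threshold. Its energy is then $O(\ln J)$, and Eq. (24) yields

$$
\liminf\frac{\langle\mathbf P^2\rangle}{2J^2},\ \ \liminf\frac{B\langle\mathbf L^2\rangle}{J^2}\ \ge\ \frac{e(\alpha)}{\alpha^2/\alpha_c^2-1},\qquad \liminf\frac{\langle N\rangle}{J^2}\ge\frac{e(\alpha)}{\alpha/\alpha_c-1}. \tag{25}
$$

Taking $t=-1/2$ and using Eq. (8) gives upper bounds of order $J^2$. Equations (23) and (25) imply Eq. (9), which completes statement (iii).

Since $H$ is invariant under translations and rotations, localization is relative to the phonon cloud, and the momentum spread is its natural measure. Across the transition this spread changes from order $\sqrt{\ln J}$ to order $J$. A spherical translational wavefunction times any rotor state would give $1/3$ in Eq. (9). The true low-energy states are instead squeezed only in the two directions perpendicular to the molecular axis, to leading order.

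## V. Conclusions

For the Fröhlich-type coupling of Ref. [8], self-localization of the rotating polaron is a property of the quantum Hamiltonian. The limiting energy $-e(\alpha)$ vanishes up to $\alpha_c$ and is negative beyond it, so it is not analytic there. Translation and rotation localize at this same coupling, which lies between $1.607\sqrt B$ and $1.662\sqrt B$.

On one side of the threshold, a cloud with a bounded mean number of phonons gives the energy up to a constant. On the other, the unrestricted Pekar functional gives its leading term. The transition is a collapse down to the scale set by the cutoff: the subtracted energy $E_J+\alpha B^{-1/2}\ln J$ stays bounded for $\alpha<\alpha_c$ and diverges for $\alpha>\alpha_c$.

These statements concern the limit $J\to\infty$. We do not claim a singularity at fixed $J$, so there is no conflict with the analyticity theorems for ordinary polarons [3]. Exactly at $\alpha_c$ we have shown only that $E_J=o(J^2)$. The finer behavior at that point and the exact value of $\alpha_c$ remain open.

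## Appendix A: Bounds on the deformation energy

The angular form factor of $r$ is bounded. By Minkowski's inequality, $\|r[\bar uw]\|$ is thus at most $C$ times the integral over $\Omega$ of the square root of the Coulomb energy of $\bar uw$ at fixed $\Omega$.

For functions on $\mathbb R^3$, the Coulomb uncertainty principle reads

$$
\int\frac{|u|^2}{|\boldsymbol\rho-\mathbf y|}\,d^3\rho\le\|u\|\,\|\nabla u\| .
$$

Together with the Cauchy–Schwarz inequality, it bounds that Coulomb energy by $(\|u\|\|w\|)^{3/2}(\|\nabla u\|\|\nabla w\|)^{1/2}$. Hölder's inequality in $\Omega$ then gives

$$
\|r[\bar uw]\|^2\le C\,(\|u\|\|w\|)^{3/2}\,(\|\nabla_\rho u\|\|\nabla_\rho w\|)^{1/2}. \tag{A1}
$$

For the half-line term, insert $W_0[u]\le\|u\|^2T_0[u]/\alpha_c$ into Eq. (20). The Cauchy–Schwarz inequality gives

$$
2\sqrt2\,\|X|\psi|^2\|^2\le\frac1{\alpha_c}\int d\nu\,\|u_\nu\|^2\int d\nu\,T_0[u_\nu].
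$$

Equations (21) and (A1), with Young's inequality, now prove Eq. (13).

Inserting Eq. (11) into Eq. (20) instead, with a fixed cap size, and applying Hölder's inequality with exponents $(2,4,4)$ proves Eq. (14).

Finally, $|X(\bar uw)|^2\le X|u|^2\cdot X|w|^2$ pointwise. Hence

$$
\|X(\bar uw)\|^2\le\|X|u|^2\|\,\|X|w|^2\|\le C\|u\|\|u\|_1\|w\|\|w\|_1 ,
$$

which with Eq. (A1) proves Eq. (15). These bounds also extend $\sigma$, through Eq. (3), to all products of $H^1$ functions.

## Appendix B: Control of the zero-point field

We prove Eq. (17). The change of variables in the third step adapts the paracontrolled construction of the planar white-noise operator [11,19]. All estimates needed here are derived below.

### 1. Second-order terms

Let $K=T+1$ on $\mathbb R^3\times S^2$, and let $\pi_j$ project onto rotor level $j$. Define

$$
\mathcal S_{J'}[\psi]=\sum_{j'\le J'}\sum_{\mathbf k}\langle v_{\mathbf k}\psi|\pi_{j'}K^{-1}|v_{\mathbf k}\psi\rangle .
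$$

This form is diagonal in the impurity momentum $\mathbf p$. Since $|\mathbf p-\mathbf k|\ge|k-p|$, the radial integral is at most

$$
\frac{\sqrt2}\pi\int_0^\infty\frac{dk}{(k-p)^2/2+D_{j'}}\le\min\Big\{\frac2{\sqrt{D_{j'}}},\ \frac1{\sqrt{D_{j'}}}+\frac{p}{D_{j'}}\Big\}.
$$

What remains is the average of $\bar g\,\pi_{j'}g$ over $\hat{\mathbf k}$. This operator is rotation invariant. By the addition theorem, its eigenvalue on level $j$ is

$$
a_{jj'}=(2j'+1)\sum_\lambda\begin{pmatrix}j&j'&\lambda\\0&0&0\end{pmatrix}^2\le\frac{2j'+1}{2|j-j'|+1}\le1+\frac{2j}{2|j-j'|+1}.
$$

The first inequality holds because $\lambda\ge|j-j'|$ and the squared $3j$ symbols sum to one with weights $2\lambda+1$.

The first bound on $a_{jj'}$ gives $\sum_{j'\le J'}a_{jj'}D_{j'}^{-1/2}\le C\ln(J'+2)$ and $\sum_{j'}a_{jj'}/D_{j'}\le C$. The second, with the Cauchy–Schwarz inequality, gives $\sum_{j'\le J'}a_{jj'}D_{j'}^{-1/2}\le\Lambda_{J'}+Cj$. Therefore

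$$
\mathcal S_{J'}[\psi]\le C\ln(J'+2)\|\psi\|^2,\qquad \mathcal S_{J'}[\psi]\le\Lambda_{J'}\|\psi\|^2+C\|K^{1/4}\psi\|^2. \tag{B1}
$$

Let $K_D$ be the Dirichlet version of $K$ on $\mathcal H$. Let $Q_n$ project onto its eigenvalues in $[4^n,4^{n+1})$, and put $Q_{\le n}=\sum_{m\le n}Q_m$. The range of $Q_{\le n}$ has dimension at most $C2^{5n}$ and contains only $j\le C2^n$.

Define $\|\psi\|_*=\|K_D^{19/40}\psi\|$. The Cauchy–Schwarz inequality gives

$$
\|K^{1/4}\psi\|\le\sum_n\big(\|Q_n\psi\|\,\|Q_n\psi\|_1\big)^{1/2}\le C\|\psi\|_*. \tag{B2}
$$

For an operator $A\ge0$ on $\mathcal H$, we have $\mathbb E\langle V\psi|A|V\psi\rangle=\alpha\sum_{\mathbf k}\langle v_{\mathbf k}\psi|A|v_{\mathbf k}\psi\rangle$. Moreover, the formula

$$
\langle f|K^{-1}|f\rangle=\sup_w\big\{2\operatorname{Re}\langle w|f\rangle-\|w\|_1^2\big\}
$$

shows that restricting $K$ to a subspace lowers its inverse. Put $S_n=\mathbb E[VK_D^{-1}Q_nV]\ge0$. Equations (B1) and (B2) then imply

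$$
\|S_n\|\le C(n+1),\qquad\|\mathbb E[VQ_{\le n}V]\|\le C(n+1)4^n, \tag{B3}
$$

$$
\sum_n\langle\psi|S_n|\psi\rangle\le\alpha\Lambda_J\|\psi\|^2+C\|\psi\|_*^2. \tag{B4}
$$

### 2. Fluctuations

A centered Hermitian Gaussian matrix $Y$ of dimension $d$ satisfies [20]

$$
\operatorname{Prob}(\|Y\|\ge t)\le2d\,\exp\big(-t^2/2\|\mathbb EY^2\|\big).
$$

By Eq. (B3), every $L^p$ norm of the random variable $\|Q_{\le n}VQ_{\le n}\|$ is therefore at most $C_p(n+1)2^n$.

Next consider

$$
Y_n=Q_{\le n/12}\big(VK_D^{-1}Q_nV-S_n\big)Q_{\le n/12}.
$$

For a unit vector $u$ in the range of $Q_{\le n/12}$, write $K_D^{-1/2}Q_nVu=\Gamma\xi$, with $\Gamma$ real linear. Its squared Hilbert–Schmidt norm is $\langle u|S_n|u\rangle\le C(n+1)$.

Its squared operator norm is at most $\alpha\sup\|\sigma[\bar wu]\|^2$, with the supremum over $\|w\|\le2^{-n}$ and $\|w\|_1\le1$. Since $\|u\|_1\le2^{1+n/12}$, Eq. (15) bounds this by $C2^{-11n/12}$. Consequently

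$$
\operatorname{Var}\|\Gamma\xi\|^2\le2\|\Gamma\|^2\|\Gamma\|_{\rm HS}^2\le C(n+1)2^{-11n/12}.
$$

Every $L^p$ norm of a centered Gaussian quadratic form is at most $C_p$ times its standard deviation. By polarization, the entries of $Y_n$ thus have $L^p$ norms at most $C_p\sqrt{n+1}\,2^{-11n/24}$. The dimension of $Y_n$ is at most $C2^{10n/24}$, so $\|Y_n\|$ has $L^p$ norm at most $C_p\sqrt{n+1}\,2^{-n/24}$.

It follows that every moment of

$$
R=1+\sum_n\frac{\|Q_{\le n}VQ_{\le n}\|}{(n+1)^32^n}+\sum_n\|Y_n\|
$$

is bounded uniformly in $J$ and $\mathcal H$.

### 3. Completing the square

Fix a realization of $V$, a unit vector $\psi\in\mathcal H$, and a small $\epsilon>0$. For an integer $n_*\ge0$, define

$$
Q'_n=\sum_{m:\ n_*+12m<n}Q_m,\qquad Z=\sum_nQ_nVQ'_n,\qquad\psi^\sharp=\psi+K_D^{-1}Z\psi,\qquad y=\|\psi^\sharp\|_1 .
$$

We have $\|Q_nK_D^{-1}Z\|\le R(n+1)^32^{-n}$, and this block vanishes for $n\le n_*$. Hence

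$$
\|\psi^\sharp-\psi\|\le CR\,2^{-n_*/2},\qquad\|\psi^\sharp-\psi\|_*\le CR. \tag{B5}
$$

Choose the smallest $n_*$ for which the first bound is at most $\epsilon$. Then $2^{n_*}\le C_\epsilon R^2$. From now on, constants may depend on $\epsilon$.

With $V_0=V-Z-Z^\dagger$, we have the identity

$$
\langle\psi|K_D+V|\psi\rangle=y^2+\langle\psi|V_0|\psi\rangle-\sum_n\langle Q'_n\psi|S_n+Y_n|Q'_n\psi\rangle. \tag{B6}
$$

The matrix $V_0$ contains only blocks $Q_nVQ_m$ with $\max(n,m)\le n_*+12\min(n,m)$. Therefore

$$
|\langle\psi|V_0|\psi\rangle|\le2R\|\psi\|_*^2\sum_m\sum_{n=m}^{n_*+12m}(n+1)^3\,2^{(n-19m)/20}\le CR\,2^{n_*}\|\psi\|_*^2 .
$$

The terms with $Y_n$ in Eq. (B6) contribute at most $R$.

For $n>n_*$ we have $\|(1-Q'_n)\psi\|\le2^{-19(n-n_*)/240}\|\psi\|_*$. By Eq. (B3), replacing $Q'_n\psi$ by $\psi$ in the terms with $S_n$ then costs at most $C(n_*+1)\|\psi\|_*$. The terms with $n\le n_*$ may be added to the sum, since $S_n\ge0$, and Eq. (B4) applies.

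Interpolation and Eq. (B5) give $\|\psi\|_*\le CR(1+y)^{19/20}$. Collecting these estimates,

$$
T[\psi]+\langle\psi|V|\psi\rangle\ge y^2-\alpha\Lambda_J-CR^5(1+y)^{19/10}. \tag{B7}
$$

It remains to bound the deformation energy. Put $w=\psi^\sharp-\psi$, decompose it into the blocks $Q_nw$, and use Eqs. (15), (B2) and (B5). This gives

$$
\|\sigma[\overline{\psi^\sharp}w]\|\le CR\,y^{1/2},\qquad\|\sigma[|w|^2]\|\le CR^2,\qquad W[\psi^\sharp]^{1/2}\le Cy .
$$

Hence $W[\psi]\le W[\psi^\sharp]+CR^4(1+y)^{3/2}$.

Since $\beta<\alpha_c$, we can fix $\epsilon$ so that $\beta(1+\epsilon)^2(\alpha_c^{-1}+\epsilon)\le1-\eta$ for some $\eta>0$. Equation (13) and $\|\psi^\sharp\|\le1+\epsilon$ then give $\beta W[\psi^\sharp]\le(1-\eta)y^2+C$. Together with Eq. (B7),

$$
T[\psi]-\beta W[\psi]+\langle\psi|V|\psi\rangle\ge-\alpha\Lambda_J+\eta y^2-CR^5(1+y)^{19/10}\ge-\alpha\Lambda_J-CR^{100}.
$$

The last expression does not depend on $\psi$, and $\mathbb ER^{100}\le C$. This proves Eq. (17).
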